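\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\St}{\mathbb{S}^n_\theta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The capillary Christoffel-Minkowski theorem]{A short proof of the capillary Christoffel-Minkowski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Ivaki and Scheuer proved a capillary version of the Guan-Ma theorem on the Christoffel-Minkowski problem for contact angles $\theta\in(0,\pi/2)$. We give a short proof of their result under a weaker boundary hypothesis. No constant rank theorem is used. Instead, the height of the hypersurface satisfies an exact linear equation, and the maximum principle bounds the principal radii of curvature directly from above and below.
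\end{abstract}

\maketitle

\section{Introduction}

In the smooth category, the Christoffel-Minkowski problem asks which functions $\phi$ on $\bbS^n$ occur as the $k$-th elementary symmetric function $\si_k$ of the principal radii of a closed, strictly convex hypersurface. The case $k=n$ is the Minkowski problem, see \cite{CY76}, and the case $k=1$ was settled by Firey \cite{Fir67} and Berg \cite{Ber69}. For intermediate $k$, Guan and Ma \cite{GM03}, complemented by Sheng, Trudinger and Wang \cite{STW04}, showed that it suffices that $\phi$ have vanishing first moments and that $\phi^{-1/k}$ be spherically convex. There, strict convexity of the solution comes from a constant rank theorem, for which a viscosity proof was later given in \cite{BIS23}.

This paper concerns the analogous problem in the halfspace. Write $E=E_{n+1}$ for the vertical unit vector of $\bbR^{n+1}$ and fix $\theta\in(0,\pi/2)$. Let $\Sigma$ be a smooth, compact, connected, embedded hypersurface with interior in $\{x_{n+1}>0\}$ and boundary in $\{x_{n+1}=0\}$. It is called \emph{capillary} if its outer unit normal satisfies $\ip{\nu}{E}=\cos\theta$ on $\partial\Sigma$. It is \emph{strictly convex} if its second fundamental form is positive definite and it bounds a convex body together with $\{x_{n+1}=0\}$. In that case $\nu$ is a diffeomorphism onto the cap
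\[
\St=\{x\in\bbS^n: x_{n+1}\geq\cos\theta\};
\]
see \cite[Lem.~2.2]{MWWX24}. The literature often works on the translate $\cC_\theta=\St-\cos\theta\,E$. We identify the two caps, which does not affect the horizontal coordinates $x_1,\dots,x_n$.

Let $g$ and $\n$ be the round metric and its connection, let $\mu$ be the outer unit conormal of $\partial\St$, and put $\tau[u]=\n^2u+ug$. A function $u$ on $\St$ is \emph{capillary} if $\n_\mu u=\cot\theta\,u$ on $\partial\St$. It is \emph{balanced} if $\int_{\St}x_iu=0$ for $i=1,\dots,n$, and \emph{even} if it is invariant under $x\mapsto(-x_1,\dots,-x_n,x_{n+1})$. The support function $s(x)=\ip{\nu^{-1}(x)}{x}$ of $\Sigma$ is capillary, and the principal radii are the eigenvalues of $\tau[s]$; see \cite[Lem.~2.4]{MWWX24}.

\begin{question}
For which positive functions $\phi$ on $\St$ is there a strictly convex capillary hypersurface whose support function satisfies
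\begin{equation}\label{eq:CM}
\si_k(\tau[s])=\phi\,?
\end{equation}
\end{question}

For $k=n$ this was answered by Mei, Wang and Weng \cite{MWW25a}. For $k<n$ we prove the following.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\pi/2)$ and $1\leq k<n$. Let $\phi\in C^\infty(\St)$ be positive, put $h=\phi^{-1/k}$, and assume that
\begin{enumerate}
\item $\phi$ is balanced,
\item $\tau[h]\geq0$ in $\St$ and $\n_\mu h\leq\cot\theta\,h$ on $\partial\St$.
\end{enumerate}
Then \eqref{eq:CM} is solved by a smooth, strictly convex capillary hypersurface, and any two solutions differ by a horizontal translation. If $\phi$ is even, then exactly one solution has an even support function.
\end{thm}

Hu, Ivaki and Scheuer proved this when $\phi$ is even \cite[Thm.~1.2]{HIS25} and when $\n_\mu h=\cot\theta\,h$ \cite[Thm.~1.3]{HIS25}. Since even functions are balanced, Theorem~\ref{thm:main} contains both results. Mei, Wang and Weng \cite{MWW25b} obtained existence when $\n_\mu\phi\geq0$ and $\phi$ can be joined to $1$ by a suitable path; for smooth data and $\theta<\pi/2$, that case is contained as well. Both papers rely on a constant rank theorem, as do the later extensions \cite{HI25,MZZ26}.

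Our proof rests on one identity. The height $z_s$ of $\Sigma$ vanishes on $\partial\St$, and its normal derivative there is a multiple of the principal radius $\tau_{\mu\mu}$. If $L$ is the second order part of the linearization of $\si_k^{1/k}$, then
\[
Lz_s=-h^{-2}z_h,
\]
where $z_h$ is the height formed from $h$. Hypothesis (2) gives $z_h\geq0$, so two barriers bound $\tau_{\mu\mu}$ above and away from zero. The maximum principle then carries both bounds to all principal radii on the whole cap. This replaces the constant rank theorem and its boundary version, as well as the separate $C^0$, $C^1$ and non-collapsing estimates in \cite{HIS25}. A lower bound for $z_h$ also keeps the homotopy path positive, so the even case need not be solved first. The Alexandrov-Fenchel inequality is not used. The argument depends on the boundary, and it does not give the direct lower bound for closed hypersurfaces that Guan and Xia \cite{GX18} asked for.

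Several ingredients are borrowed. From \cite{HIS25} we take the continuity scheme, the boundary identity \eqref{eq:bdry}, and the idea of balancing the path with horizontal linear functions. The reflection in Lemma~\ref{lem:positive} is a variant of one due to Guan and Ni \cite{GN17}, which is also used in \cite{HIS25}. Inverse concavity plays the same role as in \cite{And07,BIS23}, and the weight $x_{n+1}-\delta$ in Theorem~\ref{thm:rank} comes from Caffarelli, Nirenberg and Spruck \cite{CNS88}. Estimating the double normal derivative by barriers goes back to Lions, Trudinger and Urbas \cite{LTU86} and is done on the cap in \cite{MWW25b}. Uniqueness is proved by Chern's integral method \cite{Che59}. To our knowledge, what is new is the use of the height equation to obtain a positive lower bound for the radii, and the resulting proof.

\section{Capillary hypersurfaces and their height}

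Functions are smooth unless stated otherwise, integrals are taken over $\St$, and indices refer to orthonormal frames. We have
\[
|\n x_{n+1}|^2=1-x_{n+1}^2,\qquad \n^2x_{n+1}=-x_{n+1}g,
\]
and $\n x_{n+1}=-\sin\theta\,\mu$ on $\partial\St$. For every $u$, the tensor $\n\tau[u]$ is fully symmetric.

Extend $u$ one-homogeneously to the convex cone $V$ over $\St$. Then $Du=\n u+ux$ on $\St$. The Hessian $D^2u$ annihilates $x$ and equals $\tau[u]$ on $x^\perp$. Hence $\tau[u]=0$ only for linear $u$. If $\tau[u]\geq0$, then $u$ is convex on $V$, and
\begin{equation}\label{eq:convex}
u(y)\geq\ip{Du(x)}{y}\qquad\text{for all }x,y\in\St.
\end{equation}
The inequality is strict if $\tau[u]>0$ and $x\neq y$.

We define the \emph{height} of $u$ by
\[
z_u=D_{n+1}u=\ip{\n u}{\n x_{n+1}}+ux_{n+1}.
\]
On the boundary, $z_u=\cos\theta\,u-\sin\theta\,\n_\mu u$. Thus $u$ is capillary if and only if $z_u=0$ on $\partial\St$, and the boundary condition in Theorem~\ref{thm:main} says that $z_h\geq0$ there. With $\tau=\tau[u]$, differentiation gives
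\begin{equation}\label{eq:dz}
\n_iz_u=\tau_{ij}\n_jx_{n+1},\qquad
\n^2_{ij}z_u=\ip{\n\tau_{ij}}{\n x_{n+1}}-x_{n+1}\tau_{ij}.
\end{equation}
The horizontal linear functions are capillary. So is $\ell=1-\cos\theta\,x_{n+1}>0$, which satisfies $\tau[\ell]=g$.

\begin{lemma}\label{lem:height}
Let $\tau=\tau[u]$.
\begin{enumerate}
\item If $\tau\geq0$ and $z_u\geq0$ on $\partial\St$, then $z_u\geq0$ in $\St$. If moreover $\tau>0$, then $z_u>0$ in the interior.
\item If $u$ is capillary, then $\mu$ is an eigenvector of $\tau$ along $\partial\St$, and for every unit vector $e$ tangent to $\partial\St$,
\begin{equation}\label{eq:bdry}
\n_\mu z_u=-\sin\theta\,\tau_{\mu\mu},\qquad
\n_\mu\tau_{ee}=\cot\theta\,(\tau_{\mu\mu}-\tau_{ee}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:dz}, $\ip{\n z_u}{\n x_{n+1}}=\tau(\n x_{n+1},\n x_{n+1})$. So $z_u$ increases along each meridian from $\partial\St$ to $E$, strictly if $\tau>0$.

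(2) On the boundary $z_u=0$, and $\n z_u=-\sin\theta\,\tau(\mu,\cdot)$ by \eqref{eq:dz}. This gives $\tau(\mu,e)=0$ and the first formula. The principal curvatures of $\partial\St$ equal $\cot\theta$, so
\[
\n^2_{ee}z_u=\cot\theta\,\n_\mu z_u=-\cos\theta\,\tau_{\mu\mu}.
\]
By \eqref{eq:dz}, the left-hand side is $-\sin\theta\,\n_\mu\tau_{ee}-\cos\theta\,\tau_{ee}$.
\end{proof}

We call $s$ \emph{normalized} if $\n s(E)=0$. This is achieved by adding a unique horizontal linear function, that is, by a horizontal translation. If $s$ is normalized and capillary with $\tau[s]>0$, then $Ds(E)=z_s(E)E$. Hence \eqref{eq:convex} and Lemma~\ref{lem:height} give
\begin{equation}\label{eq:spos}
s\geq z_s(E)\,x_{n+1}>0.
\end{equation}

The next two lemmas are known \cite[Prop.~2.6, Prop.~2.9]{MWWX24}. We include their proofs.

\begin{lemma}\label{lem:surface}
If $s$ is capillary and $\tau[s]>0$, then $\Sigma=Ds(\St)$ is a strictly convex capillary hypersurface with support function $s$.
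\end{lemma}

\begin{proof}
The map $Ds$ has differential $\tau[s]$, and it is injective by the strict form of \eqref{eq:convex}. So it is an embedding with unit normal $x$, support function $s$, and principal radii the eigenvalues of $\tau[s]$. Its last coordinate $z_s$ vanishes on the boundary and is positive inside. By \eqref{eq:convex}, $\Sigma$ lies in the boundary of the compact convex set
\[
K=\{p\in\bbR^{n+1}:p_{n+1}\geq0,\ \ip{p}{x}\leq s(x)\text{ for all }x\in\St\}.
\]
This set has interior points, since $\Sigma$ is not flat.

It remains to show that every $p\in\partial K$ with $p_{n+1}>0$ lies on $\Sigma$. The function $u=s-\ip{p}{\cdot}$ is nonnegative on $V$ and vanishes at some $x\in\St$. Since $x+tE\in V$ for $t\geq0$, we get $0\leq D_{n+1}u(x)=z_s(x)-p_{n+1}$. Thus $z_s(x)>0$, so $x$ is an interior minimum point of $u$, and $p=Ds(x)$.
\end{proof}

\begin{lemma}\label{lem:parts}
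For capillary functions $u,v\in C^3(\St)$ and $1\leq j\leq n$,
\begin{equation}\label{eq:parts}
j\int v\,\si_j(\tau[u])=\int u\,\si_j^{pq}(\tau[u])\,\tau[v]_{pq},
\end{equation}
where $\si_j^{pq}(A)=\partial\si_j/\partial A_{pq}$. In particular, $\si_j(\tau[u])$ is balanced.
\end{lemma}

\begin{proof}
The Newton tensor $T=(\si_j^{pq}(\tau[u]))$ is divergence free because $\n\tau[u]$ is symmetric \cite{Rei73}. It is a polynomial in $\tau[u]$, so $\mu$ is an eigenvector of $T$. Therefore
\[
\int T^{pq}\big(v\,\tau[u]_{pq}-u\,\tau[v]_{pq}\big)
=\int_{\partial\St}T^{\mu\mu}(v\n_\mu u-u\n_\mu v)=0.
\]
Now use $T^{pq}\tau[u]_{pq}=j\si_j(\tau[u])$. For the last claim take $v=x_i$.
\end{proof}

We shall use two classical algebraic facts.

\begin{enumerate}
\item[(A)] The functions $F=\si_k^{1/k}$ and $G(A)=1/F(A^{-1})$ are concave on the cone of positive definite matrices. Note that $G=(\si_n/\si_{n-k})^{1/k}$. See \cite{ML57} and \cite[Sec.~2]{And07}.
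\item[(B)] If $A>0$ and $B$ is symmetric, then by G\aa rding \cite{Gar59}
\[
\si_k(A+tB)=\si_k(A)\prod_{i=1}^k(1+tr_i)\qquad\text{with }r_1,\dots,r_k\in\bbR.
\]
If $k\geq2$ and all $r_i$ vanish, then $B=0$.
\end{enumerate}
For the last statement, observe that the line $A+\bbR B$ then stays in the G\aa rding cone $\Gamma_k$, the component of $\{\si_k>0\}$ containing the identity. But $\Gamma_k\subset\Gamma_2=\{P:|P|<\tr P\}$, and $\Gamma_2$ contains no line.

\section{A full rank estimate}

In this section and the next, $s$ is a capillary function with $\tau=\tau[s]>0$ that solves \eqref{eq:CM}. We write the equation as $F(\tau)=f$, where $f=1/h$, and set
\[
F^{ij}=\frac{\partial F}{\partial A_{ij}}(\tau),\qquad L=F^{ij}\n^2_{ij},\qquad \cT=\sum_iF^{ii}.
\]
Homogeneity and concavity of $F$ give $F^{ij}\tau_{ij}=f$ and $\cT\geq F(I)\geq1$. Moreover, $Lx_{n+1}=-x_{n+1}\cT$.

At a given point we use a frame of eigenvectors of $\tau$, with eigenvalues $\la_1,\dots,\la_n$ in no particular order, and extend it by parallel transport along the geodesics from that point. Then $(F^{ij})$ is diagonal at the point, and the Ricci identity on the unit sphere reads
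\begin{equation}\label{eq:ricci}
\n^2_{ii}\tau_{11}=\n^2_{11}\tau_{ii}+\la_1-\la_i.
\end{equation}
At a boundary point, Lemma~\ref{lem:height} lets us choose the frame so that each vector is either $\mu$ or tangent to $\partial\St$.

\begin{thm}\label{thm:rank}
If $\tau[h]\geq0$, then
\[
\tau\geq\cos^3\theta\,\Big(\min_{\partial\St}\tau_{\mu\mu}\Big)\,g\qquad\text{in }\St.
\]
\end{thm}

\begin{proof}
Let $b=\tau^{-1}$. The equation becomes $G(b)=h$, and $G^{ii}=h^2F^{ii}\la_i^2$. Differentiating twice and using the concavity of $G$, we get
\[
\n^2_{11}h\leq h^2\sum_iF^{ii}\la_i^2\,\n^2_{11}b_{ii}.
\]
Differentiating $b=\tau^{-1}$ twice gives
\[
\la_i^2\,\n^2_{jj}b_{ii}=-\n^2_{jj}\tau_{ii}+2\sum_l\la_l^{-1}(\n_j\tau_{il})^2.
\]
The last sum is symmetric in $i$ and $j$. So by \eqref{eq:ricci},
\[
\la_1^2\,\n^2_{ii}b_{11}=\la_i^2\,\n^2_{11}b_{ii}+\la_i-\la_1.
\]
Multiplying by $F^{ii}$ and summing, we obtain
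\begin{equation}\label{eq:Lb}
Lb_{11}\geq\la_1^{-2}\big(h^{-2}\tau[h]_{11}-\la_1\cT\big)\geq-b_{11}\cT.
\end{equation}

Fix $\delta\in(0,\cos\theta)$, and let $m>0$ be the least number such that $b\leq m(x_{n+1}-\delta)g$ on $\St$. Equality holds at some point $p$ for some eigenvector $e_1$. Thus $b_{11}-m(x_{n+1}-\delta)$ attains its maximum $0$ at $p$. If $p$ were an interior point, then at $p$
\[
Lb_{11}\leq-mx_{n+1}\cT<-b_{11}\cT,
\]
contrary to \eqref{eq:Lb}. Hence $p\in\partial\St$, and $1/m=\la_1(\cos\theta-\delta)$.

If $e_1$ is tangent to the boundary, then by \eqref{eq:bdry}
\[
0\leq\n_\mu(b_{11}-mx_{n+1})=-\la_1^{-2}\cot\theta\,(\tau_{\mu\mu}-\la_1)+m\sin\theta.
\]
This rearranges to
\[
\tau_{\mu\mu}(p)\leq\Big(1+\frac{\sin\theta\tan\theta}{\cos\theta-\delta}\Big)\la_1,
\]
which holds trivially if $e_1=\mu$. Since $b\leq mg$, we conclude that
\[
\tau\geq\frac{g}{m}\geq\frac{(\cos\theta-\delta)^2}{\cos\theta-\delta+\sin\theta\tan\theta}\Big(\min_{\partial\St}\tau_{\mu\mu}\Big)g.
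\]
Now let $\delta\to0$.
\end{proof}

\section{A priori estimates}

In this section $h$ satisfies hypothesis (2) of Theorem~\ref{thm:main}, so that $z_h\geq0$ in $\St$ by Lemma~\ref{lem:height}. The positive constants $c,C$ depend only on $n$, $k$, $\theta$, $\min h$ and $\|h\|_{C^2}$.

Contracting \eqref{eq:dz} with $F^{ij}$ and using $\n f=-f^2\n h$, we obtain the height equation
\begin{equation}\label{eq:Lz}
Lz_s=\ip{\n f}{\n x_{n+1}}-fx_{n+1}=-f^2z_h,\qquad z_s|_{\partial\St}=0.
\end{equation}

\begin{lemma}\label{lem:upper}
We have $z_s\leq C$ and $\tau\leq Cg$.
\end{lemma}

\begin{proof}
Since $Lx_{n+1}\leq-\cos\theta$, the function $z_s-C(x_{n+1}-\cos\theta)$ is a subsolution of $L$ for large $C$. It vanishes on the boundary, so it is nonpositive and its outer normal derivative is nonnegative. Thus $z_s\leq C$, and $\tau_{\mu\mu}\leq C$ on $\partial\St$ by \eqref{eq:bdry}.

Let $\la_1=\tau_{11}(p)$ be the maximum of all eigenvalues of $\tau$ over $\St$. If $p$ is an interior point, then \eqref{eq:ricci} and the concavity of $F$ give
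\[
0\geq L\tau_{11}\geq\n^2_{11}f+\la_1\cT-f,
\]
so $\la_1\leq C$. If $p\in\partial\St$, then either $e_1=\mu$, or $e_1$ is tangential and
\[
0\leq\n_\mu\tau_{11}=\cot\theta\,(\tau_{\mu\mu}-\la_1).
\]
In both cases $\la_1\leq\tau_{\mu\mu}\leq C$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\tau\geq cg$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:upper}, $\tau$ takes values in the compact set
\[
\{A:0\leq A\leq CI,\ F(A)\geq\min f\}.
\]
Every matrix in this set has at least $k$ positive eigenvalues, so $F$ is smooth near it and has a positive definite derivative there. Hence $cI\leq(F^{ij})\leq CI$.

Since $z_h(E)=h(E)$ and $|\n z_h|\leq C$, we have $f^2z_h\geq c$ on a ball $U$ of radius $c$ about $E$. Put $\beta=e^{Nx_{n+1}}-e^{N\cos\theta}$. Then
\[
L\beta\geq Ne^{Nx_{n+1}}\big(cN(1-x_{n+1}^2)-C\big).
\]
Fix $N$ so large that $L\beta\geq0$ outside $U$. Then fix $\varepsilon>0$ so small that $\varepsilon L\beta\geq-f^2z_h$ in $U$. Both choices depend only on the constants above.

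By \eqref{eq:Lz} and $z_h\geq0$, we have $L(z_s-\varepsilon\beta)\leq0$ in all of $\St$. As $z_s-\varepsilon\beta$ vanishes on the boundary, it is nonnegative and its outer normal derivative is nonpositive. By \eqref{eq:bdry},
\[
\tau_{\mu\mu}\geq\varepsilon Ne^{N\cos\theta}\qquad\text{on }\partial\St.
\]
Theorem~\ref{thm:rank} completes the proof.
\end{proof}

For higher regularity we use the Evans-Krylov estimate for oblique problems, due to Lieberman and Trudinger \cite{LT86}, in the following form. Let $F$ be smooth, concave and elliptic on the positive definite matrices. Let $u$ be a smooth solution of $F(\tau[u])=f$ on $\St$ with a smooth linear oblique boundary condition, and suppose that $cg\leq\tau[u]\leq Cg$. Then $\|u\|_{C^{2,\alpha}}\leq C'$, where $\alpha\in(0,1)$ and $C'$ depend only on $c$, $C$, $F$, the domain, the boundary condition, $\|u\|_{C^1}$ and $\|f\|_{C^2}$.

\begin{prop}\label{prop:estimates}
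If $s$ is normalized, then $\tau\geq cg$ and $\|s\|_{C^m}\leq C_m$ for every $m\geq2$. Here $C_m$ depends only on $m$, $n$, $k$, $\theta$, $\min h$ and $\|h\|_{C^m}$.
\end{prop}

\begin{proof}
The map $Ds$ has differential $\tau$ and satisfies $Ds(E)=z_s(E)E$, where $z_s(E)>0$. So Lemma~\ref{lem:upper} gives $\|s\|_{C^2}\leq C$. In view of Lemma~\ref{lem:lower}, the estimate just quoted and the Schauder estimates give the rest.
\end{proof}

\section{Continuity method}

We first join $h$ to the constant $1$ without losing the hypotheses of Theorem~\ref{thm:main}. The following observation keeps the path positive.

\begin{lemma}\label{lem:positive}
Suppose that $w>0$, $\tau[w]\geq0$, $z_w\geq m\geq0$, and $w^{-k}$ is balanced. Then $w\geq m\cos\theta$.
\end{lemma}

\begin{proof}
Write $y\in\St$ as $y=y'+y_{n+1}E$ with $y'\perp E$. We claim that $\ip{Dw(x)}{y'}\geq0$ for some $x\in\St$. Otherwise $y'\neq0$, and $w$ is strictly decreasing in the direction $y'$ throughout $V$. Then $w(x)<w(x^*)$ whenever $\ip{x}{y'}>0$, where $x^*\in\St$ is the reflection of $x$ in $(y')^\perp$. It follows that $\int\ip{x}{y'}\,w^{-k}>0$, a contradiction.

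For such a point $x$, \eqref{eq:convex} gives $w(y)\geq z_w(x)\,y_{n+1}\geq m\cos\theta$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $h$ be as in Theorem~\ref{thm:main}. There is a smooth curve $a:[0,1]\to E^\perp$ with $a(0)=a(1)=0$ such that
\[
h_t=1-t+th-\ip{a(t)}{x}
\]
is positive and $\phi_t=h_t^{-k}$ satisfies (1) and (2) for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and $a\in E^\perp$, put $w=1-t+th-\ip{a}{x}$. Then
\[
\tau[w]\geq0,\qquad z_w=(1-t)x_{n+1}+tz_h\geq(1-t)\cos\theta.
\]
So (2) holds for any choice of $a$. Where $w>0$ on $\St$, define
\[
\Psi_i(t,a)=\int x_i\,w^{-k},\qquad i=1,\dots,n.
\]
For fixed $t$ the domain of $\Psi(t,\cdot)$ is convex, and the matrix
\[
\frac{\partial\Psi_i}{\partial a_j}=k\int x_ix_j\,w^{-k-1}
\]
is positive definite. Hence $\Psi(t,\cdot)$ has at most one zero $a(t)$. By the implicit function theorem, the set $J$ of those $t$ for which a zero exists is open in $[0,1]$, and $a$ is smooth on $J$. Clearly $0,1\in J$ and $a(0)=a(1)=0$.

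Suppose that $t_j\in J$ and $t_j\to t<1$. Positivity of $h_{t_j}$ on $\partial\St$ gives $|a(t_j)|\sin\theta\leq1+\max h$, and Lemma~\ref{lem:positive} gives $h_{t_j}\geq(1-t_j)\cos^2\theta$. So a subsequence of $a(t_j)$ converges to a zero of $\Psi(t,\cdot)$. Thus $J$ is closed, and $J=[0,1]$.
\end{proof}

Next we determine the kernel of the linearized operator
\[
\mathcal L_sv=\si_k^{pq}(\tau[s])\,\tau[v]_{pq}.
\]

\begin{lemma}\label{lem:kernel}
Let $s,v\in C^3(\St)$ be capillary, with $\tau[s]>0$ and $\mathcal L_sv=0$. Then $v$ is a horizontal linear function.
\end{lemma}

\begin{proof}
A linear capillary function is horizontal, so it suffices to show that $\tau[v]=0$. If $k=1$, then $\si_1(\tau[v])=0$, and \eqref{eq:parts} with $j=2$ gives
\[
-\int\ell\,|\tau[v]|^2=2\int\ell\,\si_2(\tau[v])=(n-1)\int v\,\si_1(\tau[v])=0.
\]

Let $k\geq2$. We may take $s$ normalized, so $s>0$ by \eqref{eq:spos}. Put $P(t)=\si_k(\tau[s]+t\tau[v])$. With $u=s+tv$, formula \eqref{eq:parts} reads
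\[
k\int vP(t)=\int(s+tv)P'(t).
\]
Differentiating at $t=0$ and using $P'(0)=0$, we get $\int sP''(0)=0$. In the notation of (B), we have $\sum_ir_i=0$, and therefore $P''(0)=-P(0)\sum_ir_i^2$. So all $r_i$ vanish, and $\tau[v]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Let $\phi_t$ be as in Lemma~\ref{lem:path}. Let $\mathcal A$ be the set of $t\in[0,1]$ for which $\si_k(\tau[s])=\phi_t$ has a smooth, normalized, capillary solution with $\tau[s]>0$. The function $\binom nk^{-1/k}\ell$ shows that $0\in\mathcal A$. The functions $h_t$ are uniformly positive and uniformly smooth, so $\mathcal A$ is closed by Proposition~\ref{prop:estimates}.

To see that $\mathcal A$ is open, fix $\alpha\in(0,1)$ and set
\begin{align*}
B_1&=\{u\in C^{4,\alpha}(\St):u\text{ is capillary and normalized}\},\\
B_2&=\{\psi\in C^{2,\alpha}(\St):\psi\text{ is balanced}\}.
\end{align*}
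By Lemma~\ref{lem:parts}, the map $u\mapsto\si_k(\tau[u])$ sends $B_1$ into $B_2$. Let $s$ be a solution for some $t\in\mathcal A$. By the linear theory of oblique problems \cite[Sec.~6.7]{GT01}, $\mathcal L_s$ is a Fredholm operator of index zero from the capillary $C^{4,\alpha}$ functions to $C^{2,\alpha}$. By Lemma~\ref{lem:kernel}, its kernel has dimension $n$ and is complementary to $B_1$. Its range therefore has codimension $n$. The range lies in $B_2$, which also has codimension $n$, so $\mathcal L_s:B_1\to B_2$ is an isomorphism. The inverse function theorem now gives solutions with $\tau>0$ for all nearby $t$, and they are smooth by Schauder theory.

Hence $1\in\mathcal A$, and Lemma~\ref{lem:surface} provides the hypersurface.

\emph{Uniqueness.} Let $s_0,s_1$ be the support functions of two solutions. After horizontal translations they are normalized, hence positive. Put $v=s_1-s_0$. If $k=1$, then $v=0$ by Lemma~\ref{lem:kernel}.

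Let $k\geq2$. Exchanging $s_0$ and $s_1$ if necessary, assume that $\int v\phi\leq0$. By (B), at each point
\[
\si_k(\tau[s_0]+t\tau[v])=\phi\prod_i(1+tr_i).
\]
The left-hand side is positive for $t\in[0,1]$ and equals $\phi$ at $t=1$. So the numbers $1+r_i$ are positive and have product $1$. The arithmetic-geometric mean inequality gives $\sum_ir_i\geq0$, with equality only if all $r_i$ vanish. On the other hand, by \eqref{eq:parts},
\[
\int s_0\,\phi\sum_ir_i=\int s_0\,\mathcal L_{s_0}v=k\int v\phi\leq0.
\]
Hence all $r_i$ vanish and $\tau[v]=0$. Thus $v$ is linear, capillary and normalized, which forces $v=0$.

Finally, let $\phi$ be even. Composing the normalized solution with $x\mapsto(-x_1,\dots,-x_n,x_{n+1})$ gives a normalized solution again, so it is even by uniqueness. Conversely, every even function is normalized, so there is no other even solution.
\end{proof}

\end{document}
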